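# Optimal dark matter indirect detection limits for arbitrary annihilation patterns from single-channel results

Claude

*Autonomous unpublished manuscript*

## Abstract

Searches for γ rays from dark matter annihilation usually quote one limit per final state, whereas realistic models annihilate into several. Armand and Herrmann showed numerically, in one model, that the limit for the complete annihilation pattern can differ strongly from the single-channel ones. We determine the possible size of this effect in every model. For the Poisson ON/OFF likelihood with a profiled log-normal $J$-factor, we prove that an explicit increasing function of the test statistic is convex in the signal spectrum. This holds for any observed counts, without a Gaussian approximation. It follows that the complete limit $U$ satisfies $1/U\le\sum_f B_f/U_f$, where $B_f$ are the branching ratios and $U_f$ the single-channel limits. If no channel shows an excess, and no bin has more ON than OFF counts, then also $1/U^2\ge\sum_f B_f^2/U_f^2$. Both bounds are optimal. We extend the second to data with excesses, and show that one fit yields a linear exclusion criterion valid for every spectrum. In joint analyses of several galaxies without excess, the first bound survives up to an optimal factor, equal to 1.33 for $J$-factor uncertainties of 0.3 dex.

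## 1 Introduction

Cold dark matter (DM) dominates the matter content of the Universe, but its nature is unknown. If it consists of weakly interacting massive particles, their annihilation should produce γ rays. Dwarf spheroidal galaxies (dSphs) are among the cleanest places to look for them. With no confirmed signal, experiments report upper limits on the annihilation cross-section, usually for one final state at a time.

Armand and Herrmann [1] studied the cost of this simplification, using simulated observations of Sculptor with the Cherenkov Telescope Array (CTA). In the singlet scalar model, they found that the complete limit can differ from a single-channel one by more than an order of magnitude. They also remarked that reweighting the individual limits may work for similar spectra but fails for dissimilar ones, and recommended a dedicated analysis of each model.

Numerous studies address mixed final states. When bin-by-bin likelihoods or counts are public, the limit can be recomputed model by model [2–5]. Limits independent of the branching ratios have been obtained by scanning over patterns [6, 7], and the branching ratios can also be fitted to event data [8]. Without such data, one may divide a single-channel limit by its branching ratio [9] or use Fisher forecasts [10]. More recently, D'Amico and collaborators have developed methods to recast published limits to new spectra [11] and to new $J$-factors [12]. These rest on a quadratic expansion of the likelihood and are checked against simulations or published results. To our knowledge, no earlier work gives guaranteed bounds on the observed limit for a mixture from the single-channel limits.

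The goal of this work is to derive such bounds for the exact test statistic of Ref. [1] and to show that they are optimal. The two combination rules that appear are familiar in special cases. Inverse limits add linearly for a single counting bin, and in quadrature for independent Gaussian measurements. Our contribution is to prove that they bound the full Poisson result, with backgrounds and $J$-factor profiled. The convexity of a profiled convex likelihood is also standard (see, e.g., Ref. [13]). It is not enough here, because the statistic subtracts a best fit that depends on the spectrum, and because profiling over $J$ destroys convexity.

Secs. 2 and 3 define the signal and the statistical analysis. Sec. 4 proves the convexity theorem, from which Sec. 5 derives the constraints. We return to the singlet scalar model in Sec. 6 and conclude in Sec. 7. The appendices contain two technical estimates and the examples that establish optimality.

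## 2 Expected γ-ray signal

We fix the DM mass and write $\sigma\equiv\langle\sigma v\rangle$. The flux is proportional to $\sigma J\sum_f B_f\,{\rm d}N^f_\gamma/{\rm d}E$, where $f$ runs over $N$ channels and $\sum_fB_f=1$. After folding with the instrument response, the vector of expected signal counts in the analysis bins is

$$
y=\frac{J}{J_0}\,\sigma\, s,\qquad s=\sum_f B_f\,s_f . \tag{2.1}
$$

Here $s_f\neq0$ is the signal of channel $f$ per unit cross-section, at a reference value $J_0$ fixed below. We use only that the entries of $s_f$ are non-negative. The results therefore hold for any instrument response and for continuum, line or box spectra. All signal vectors below have non-negative entries.

## 3 Statistical analysis

We use the likelihood of Ref. [1]. Bin $i$ contains $n_i$ ON and $m_i$ OFF events, with Poisson means $y_i+b_i$ and $\alpha b_i$. We take $n_i,m_i>0$, as ensured by the merging of sparse bins. Non-integer values are allowed, so that the background-only Asimov data set $m_i=\alpha n_i$ [14] is included. Profiling the background gives $-2\ln\mathcal L=F(y)=\sum_iF_i(y_i)$, with

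$$
F_i(y_i)=2\min_{b>0}\big[y_i+(1+\alpha)b-n_i\ln(y_i+b)-m_i\ln b\big]+\text{const},\qquad F_i(0)=0. \tag{3.1}
$$

The $J$-factor likelihood is proportional to $J^{-1}\exp[-\ln^2(J/\bar J)/2\kappa^2]$, where $\kappa=\sigma_J\ln10$. We set $J=J_0e^{-\kappa\xi}$ with $J_0=\bar Je^{-\kappa^2}$. Its contribution to $-2\ln\mathcal L$ is then $\xi^2$, up to a constant. If the prefactor $J^{-1}$ is omitted, the same holds with $J_0=\bar J$.

We define

$$
G_t(y)=F(y)-F(ty),\qquad Q(y)=\max_{0\le t\le1}G_t(y),\qquad Z(y)^2=-\min_{t\ge0}F(ty). \tag{3.2}
$$

Thus $Q\geq0$ is the one-sided statistic of Ref. [14] at fixed $J$, and $Z\geq 0$ is the local significance of an excess. We write $Z_f=Z(s_f)$.

The test statistic of Ref. [1] equals $T(\sigma s)$, where

$$
T(y)=\min_\xi\big[Q(e^{-\kappa\xi}y)+\xi^2\big]. \tag{3.3}
$$

To see this, let $\hat\sigma\ge0$ minimise $F(\sigma s)$. The best fit has $\xi=0$ and $-2\ln\mathcal L=-Z^2$. For $\sigma<\hat\sigma$, both statistics vanish. For $\sigma\ge\hat\sigma$, the statistic of Ref. [1] is $\min_\xi[F(e^{-\kappa\xi}\sigma s)+Z^2+\xi^2]$. Values of $\xi$ with $e^{-\kappa\xi}\sigma<\hat\sigma$ are optimal neither there nor in Eq. (3.3). For all other values, $F+Z^2=Q$.

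The upper limit $U$ solves $T(Us)=c$, with $c=2.71$ at 95% confidence level. The single-channel limit $U_f$ solves $T(U_fs_f)=c$, and $U_f(c')$ denotes the same limit at another threshold $c'$.

## 4 Convexity of the test statistic

### 4.1 Fixed $J$-factor

**Lemma 1.** *For $y\ge0$, $F_i''(y)$ is positive and $y^2F_i''(y)$ is increasing. If $m_i\ge n_i$, then $F_i''$ is non-increasing.*

*Proof.* We drop the index $i$. Let $b(y)$ be the minimiser in Eq. (3.1) and $\mu=y+b$, so that $n/\mu+m/b=1+\alpha$. Put $A=\mu^2/n$ and $C=b^2/m$. Differentiating gives $\mu'=A/(A+C)$ and $b'=-C/(A+C)$. Therefore

$$
F'=2\Big(1-\frac n\mu\Big),\qquad F''=\frac2{A+C},\qquad y^2F''=\frac{2}{(1+b/y)^2/n+(b/y)^2/m}. \tag{4.1}
$$

The last expression increases because $b/y$ decreases. Finally, $(A+C)'=2(\mu^3/n^2-b^3/m^2)/(A+C)$. This is non-negative when $m\ge n$, since $\mu\ge b$. ∎

For $0\le t\le1$, the lemma gives $F_i''(y)-t^2F_i''(ty)\ge0$. Hence $G_t$ is a sum of convex functions of the individual $y_i$, each vanishing at zero. This has two consequences. First, $Q$ is a maximum of convex functions and is **convex**. Second, a convex function on $[0,\infty)$ that vanishes at zero is superadditive, so

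$$
G_t\Big(\sum_fy_f\Big)\ge\sum_fG_t(y_f). \tag{4.2}
$$

The case $t=0$ is the same statement for $F$.

### 4.2 Profiled $J$-factor

The function $T$ is not convex in general. To restore convexity we introduce, for $a\ge0$,

$$
\chi(a)=\max_\xi e^{\kappa\xi}(a-\xi^2)=\frac{2\eta(a)}{\kappa}e^{\kappa\eta(a)},\qquad \eta(a)=\sqrt{a+\kappa^{-2}}-\kappa^{-1}. \tag{4.3}
$$

One has $\chi(0)=0$ and $\chi'=e^{\kappa\eta}$, so $\chi$ is increasing and convex. Its inverse is

$$
\psi(x)=\min_\xi\,\big(xe^{-\kappa\xi}+\xi^2\big),\qquad x\ge0, \tag{4.4}
$$

because $\psi(x)\le a$ and $x\le\chi(a)$ both state that $x\le e^{\kappa\xi}(a-\xi^2)$ for some $\xi$. For a fixed $J$-factor, $\chi(a)=a$.

**Theorem 1.** *For every data set, $\chi(T(y))$ is a convex function of $y$. In particular, the set of non-excluded signals $\{y:T(y)\le c\}$ is convex.*

*Proof.* It suffices to find, for each $y^*$, a convex function that lies below $\chi\circ T$ and touches it at $y^*$. For $y^*=0$ we take the zero function.

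Otherwise, let $\xi_0$ attain the minimum in Eq. (3.3) and put $y_0=e^{-\kappa\xi_0}y^*$. Since $F$ is strictly convex, a unique $t_0$ maximises $G_t(y_0)$. By Danskin's theorem [15], a maximum of smooth functions over a compact set is differentiable wherever the maximiser is unique, and its gradient is that of the maximising function. Thus $Q$ has at $y_0$ the gradient

$$
p=\nabla F(y_0)-t_0\nabla F(t_0y_0). \tag{4.5}
$$

Convexity of $Q$ gives $Q(y)\ge p\cdot y-a$, with $a=p\cdot y_0-Q(y_0)$. Setting $y=0$ shows that $a\ge0$, and hence $p\cdot y_0\ge0$. Inserting the bound into Eq. (3.3), we obtain

$$
T(y)\ge\psi(p\cdot y)-a\qquad\text{whenever }p\cdot y\ge0. \tag{4.6}
$$

Stationarity of Eq. (3.3) at $\xi_0$ reads $\kappa\,p\cdot y_0=2\xi_0$. This is also the stationarity condition for the convex function $e^{-\kappa\xi}p\cdot y^*+\xi^2$. Therefore Eq. (4.6) is an equality at $y^*$.

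Now define $h(x)=0$ for $x\le\chi(a)$, and $h(x)=\chi(\psi(x)-a)$ for $x>\chi(a)$. By Eq. (4.6) and $T\ge0$, we have $\chi(T(y))\ge h(p\cdot y)$ for all $y$, with equality at $y^*$. For $x>\chi(a)$,

$$
h'(x)=\exp\Big\{\kappa\big[\eta(\psi(x)-a)-\eta(\psi(x))\big]\Big\}.
$$

This is positive, and it is non-decreasing because $\eta$ is concave and $\psi$ is increasing. As $h$ is continuous, it is convex, and so is $h(p\cdot y)$. ∎

Since $T(0)=0$, the theorem implies

$$
\chi(T(\lambda y))\ge\lambda\,\chi(T(y))\qquad(\lambda\ge1). \tag{4.7}
$$

Thus $T(\sigma s)$ increases strictly and without bound once it is positive, and the limit $U$ is unique.

## 5 Constraints on the DM annihilation cross-section

### 5.1 Bounds from single-channel limits

In this subsection, sums and maxima run over the channels with $B_f>0$. We define

$$
U_{\rm harm}=\Big(\sum_f\frac{B_f}{U_f}\Big)^{-1},\qquad U_{\rm quad}=\Big(\sum_f\frac{B_f^2}{U_f^2}\Big)^{-1/2},\qquad \bar Z^2=\sum_fZ_f^2 . \tag{5.1}
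$$

Some statements require $m_i\ge n_i$ in every bin, which we call the *OFF condition*. It concerns the raw counts. It holds for Asimov data with $\alpha\ge1$, and is the normal situation when several OFF regions are used.

**Theorem 2.** *The limit $U$ for the complete annihilation pattern has the following properties.*

*(a) For every data set,*

$$
U_{\rm harm}\le U\le\max_f\frac{U_f}{B_f}. \tag{5.2}
$$

*(b) For every data set, $U\le U_{\rm ind}$. Here $U_{\rm ind}$ is the limit obtained when $F(\sigma s)$ is replaced by the sum $\sum_fF(\sigma B_fs_f)$ of the fixed-$J$ single-channel likelihood curves.*

*(c) Under the OFF condition, with $\sqrt{c_Z}=\bar Z+\sqrt{c+\bar Z^2}$,*

$$
U\le\Big(\sum_f\frac{B_f^2}{U_f(c_Z)^2}\Big)^{-1/2}\le\frac{\chi(c_Z)}{\chi(c)}\,U_{\rm quad}. \tag{5.3}
$$

*In particular, if no channel shows an excess, as for Asimov data,*

$$
\boxed{\,U_{\rm harm}\le U\le U_{\rm quad}\,} \tag{5.4}
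$$

*The bounds (5.2) and (5.4) are the best possible given the $B_f$ and $U_f$. The bound (b) is the best possible given the likelihood curves.*

*Proof.* (a) The weights $\lambda_f=U_{\rm harm}B_f/U_f$ sum to one, and $U_{\rm harm}\,s=\sum_f\lambda_fU_fs_f$. Each $U_fs_f$ lies in the convex set $\{T\le c\}$. So does $U_{\rm harm}\,s$, which proves the lower bound.

For the upper bound, take any non-zero signals $y_f$. Let $t_f$ maximise $G_t(y_f)$, and let $t=\max_ft_f$. Each $F(t'y_f)$ is non-decreasing for $t_f\le t'\le1$, so every $G_t(y_f)$ is non-negative. One of them equals $Q(y_f)$. Equation (4.2) then gives $Q(\sum_fy_f)\ge\min_fQ(y_f)$, and by Eq. (3.3) the same holds for $T$. For $\sigma=\max_fU_f/B_f$, every $y_f=\sigma B_fs_f$ has $T(y_f)\ge c$. Hence $T(\sigma s)\ge c$.

(b) We apply Eq. (4.2) to $y_f=e^{-\kappa\xi}\sigma B_fs_f$, maximise over $t$, add $\xi^2$ and minimise over $\xi$. This shows that $T(\sigma s)$ is at least the statistic that defines $U_{\rm ind}$.

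(c) We use the following consequence of Lemma 1, proved in App. A.1 under the OFF condition:

$$
\sqrt{Q(xy)}\ge x\sqrt{Q(y)}-Z(y)\qquad(0\le x\le1). \tag{5.5}
$$

Let $\sigma$ be the middle term of Eq. (5.3) and put $x_f=\sigma B_f/U_f(c_Z)$, so that $\sum_fx_f^2=1$. Fix $\xi$ with $\xi^2\le c$ and set $y_f=e^{-\kappa\xi}\sigma B_fs_f$. The definition of $U_f(c_Z)$ gives $Q(y_f/x_f)\ge c_Z-\xi^2$. By Eq. (5.5),

$$
\sqrt{Q(y_f)}+Z_f\ge x_f\sqrt{c_Z-\xi^2}.
$$

The triangle inequality then yields

$$
\Big(\sum_fQ(y_f)\Big)^{1/2}+\bar Z\ \ge\ \sqrt{c_Z-\xi^2}\ \ge\ \bar Z+\sqrt{c+\bar Z^2-\xi^2},
$$

where the last step follows on squaring. Thus $\sum_fQ(y_f)\ge c+\bar Z^2-\xi^2$. Using $Q-Z^2\le F\le Q$ and Eq. (4.2), we find

$$
Q\Big(\sum_fy_f\Big)\ge\sum_fF(y_f)\ge\sum_fQ(y_f)-\bar Z^2\ge c-\xi^2 .
$$

For $\xi^2>c$ the resulting inequality is trivial. Hence $T(\sigma s)\ge c$ and $U\le\sigma$. The second inequality in Eq. (5.3) follows from Eq. (4.7), which gives $U_f(c_Z)\le U_f\,\chi(c_Z)/\chi(c)$.

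Optimality is shown in App. B. ∎

Several points follow from the theorem.

- **Linear reweighting errs in one direction only.** A model with $\sigma<U_{\rm harm}$ is never excluded by the complete analysis. In particular, no mixture is more strongly constrained than the best single channel.

- **Expected limits are confined to a narrow window.** The ratio $U_{\rm quad}/U_{\rm harm}$ is at most $\sqrt N$. The geometric mean of the two therefore gives the Asimov limit within 19% for two channels and 32% for three, however different their spectra are.

- **Excesses matter.** Without an excess, $U\le U_{\rm quad}\le\min_fU_f/B_f$, so the usual channel-by-channel comparison is conservative. With an excess, the complete analysis can be weaker than that comparison, up to the maximum in Eq. (5.2).

The remark of Ref. [1] about similar spectra can also be made quantitative.

**Proposition 3.** *Assume the OFF condition and $\bar Z=0$. Put $\phi_f=U_f\,{\rm d}N^f_\gamma/{\rm d}E$ and $\lambda_f=U_{\rm harm}B_f/U_f$. If $\sum_f\lambda_f\phi_f^2\le(1+V)\big(\sum_f\lambda_f\phi_f\big)^2$ at all energies, then $U\le(1+V)\,U_{\rm harm}$.*

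The proof is in App. A.2. The error of linear reweighting is thus of second order in the spectral differences. If all $\phi_f$ lie within 20% of their weighted mean, then $U$ exceeds $U_{\rm harm}$ by at most 4%. No knowledge of the instrument is needed to evaluate $V$.

### 5.2 A linear criterion and pattern-independent limits

One fit contains more information than the limit it returns. Let $y^*=Us$ be the signal at the limit for any trial pattern. With $p$ from Eqs. (4.1) and (4.5), define the bin weights

$$
w=\frac{p}{p\cdot y^*},\qquad \frac{p_i}{2}=1-\frac{n_i}{\mu_i(y_{0,i})}-t_0\Big(1-\frac{n_i}{\mu_i(t_0y_{0,i})}\Big). \tag{5.6}
$$

They involve only the observed ON counts and the fitted ON means.

**Proposition 4.** *For every data set, every signal $y$ with $w\cdot y\ge1$ has $T(y)\ge c$. If $\min_f w\cdot s_f>0$, the weakest limit over all patterns, $U_{\max}$, satisfies*

$$
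U\le U_{\max}\le\frac1{\min_f\,w\cdot s_f}. \tag{5.7}
$$

*Both inequalities are equalities when the trial pattern is the least constrained one. Under the OFF condition, and if all $Z_f$ vanish,*

$$
\max_fU_f\le U_{\max}\le\Big(\sum_fU_f^2\Big)^{1/2}. \tag{5.8}
$$

*Proof.* Equation (4.6) is an equality at $y^*$, where $T=c>0$, so $p\cdot y^*>0$. If $w\cdot y\ge1$, the same equation gives $T(y)\ge c$. Every pattern $s'$ has $w\cdot s'\ge\min_fw\cdot s_f$, which proves Eq. (5.7).

The function minimised in Eq. (3.3) is strictly convex in $\xi$. Danskin's theorem therefore gives $\nabla T(y^*)=e^{-\kappa\xi_0}p$. If $w\cdot s_f<1/U$ for some $f$, then moving $y^*$ slightly towards $Us_f$ lowers $T$ at fixed total cross-section. The trial pattern is then not the least constrained. At the least constrained pattern we thus have $\min_fw\cdot s_f\ge1/U$, which forces equality in Eq. (5.7).

Finally, the Cauchy–Schwarz inequality gives $1=\sum_fB_f\le U_{\rm quad}^{-1}\big(\sum_fU_f^2\big)^{1/2}$. Together with Eq. (5.4), this proves Eq. (5.8). ∎

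An experiment could publish the $N$ numbers $w\cdot s_f$ alongside each single-channel limit. These give a guaranteed exclusion for every mixture, with or without an excess. For one target, the proposition also replaces the scans over branching ratios used in Refs. [6, 7]. By Theorem 1, $1/U$ is convex in the $B_f$, so every local optimum is global, and Eq. (5.7) certifies the accuracy reached.

### 5.3 Several targets

Consider a joint analysis of $K$ dSphs with independent log-normal $J$-factors of widths $\kappa_k\le\kappa$. The limits $U$ and $U_f$ now refer to the joint likelihood. The allowed set need no longer be convex, but the effect on the limit is bounded.

**Theorem 5.** *Suppose that no channel shows an excess in any target. Then*

$$
U\ge\frac{U_{\rm harm}}{\Gamma},\qquad\Gamma=\frac{\chi(c)}{c}, \tag{5.9}
$$

*and no smaller constant works for all $K$. Under the OFF condition, $U\le U_{\rm quad}$ still holds.*

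*Proof.* Without an excess, the slope of each target's $F$ at zero is non-negative along every channel, and hence along every mixture. The joint best fit is then $\sigma=0$, and the joint statistic is $\sum_kT_k$.

Let $\chi_k$ be the function (4.3) for the width $\kappa_k$. By Theorem 1, $S=\sum_k\chi_k(T_k)$ is convex, with $S(0)=0$. For $0\le a\le c$,

$$
a\le\chi_k(a)\le\chi(a)\le\Gamma a .
$$

It follows that $S(U_fs_f)\le\Gamma c$ for each $f$. Convexity gives $S(U_{\rm harm}s)\le\Gamma c$, and then $S(U_{\rm harm}s/\Gamma)\le c$. Since $\sum_kT_k\le S$, Eq. (5.9) follows.

For the upper bound, the proof of Theorem 2(c) applies with $\bar Z=0$. One rescales the bins of target $k$ by $e^{-\kappa_k\xi_k}$ and replaces $\xi^2$ by $\sum_k\xi_k^2$. Optimality is shown in App. B. ∎

For $\sigma_J=0.3$ and $c=2.71$, we have $\kappa=0.691$, $\eta(c)=0.745$ and $\chi(c)=3.61$. This gives $\Gamma=1.33$. The constant $\Gamma$ is the counterpart, for a linear likelihood, of the $J$-factor penalty that Ref. [12] derives for a quadratic one.

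## 6 Singlet scalar dark matter

We now compare our bounds with the numbers quoted in Ref. [1], reading its relative errors as $(U_f-U)/U$. That work reports means over background realisations. For large counts, these are a spectrum-independent multiple of the Asimov limits, and we treat their ratios accordingly. This section is therefore a consistency check rather than a theorem.

Above about 1 TeV, the quoted branching ratios into $W^+W^-$, $ZZ$ and $hh$ are 0.62, 0.30 and 0.08. With $\rho_f=U_{WW}/U_f$, Eq. (5.4) becomes

$$
\sqrt{0.62^2+(0.30\rho_{ZZ})^2+(0.08\rho_{hh})^2}\ \le\ \frac{U_{WW}}{U}\ \le\ 0.62+0.30\rho_{ZZ}+0.08\rho_{hh}. \tag{6.1}
$$

The $W^+W^-$ limit can thus never lie more than 38% below the complete one, whatever the spectra. The reported differences, between $-6\%$ and $-22\%$, respect this bound.

Below the $W$ threshold, Ref. [1] finds $U_{b\bar b}/U\gtrsim10$. It attributes this to the $\tau^+\tau^-$, $c\bar c$ and $gg$ channels, which together account for at most about 25% of annihilations. It also reports $U_{\tau\tau}/U\ge0.35$. Theorem 2(a) requires

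$$
\sum_fB_f\,\frac{U}{U_f}\ge1 . \tag{6.2}
$$

The $b\bar b$ term is at most about 0.1. Even if $c\bar c$ and $gg$ were as strongly constrained as $\tau^+\tau^-$, these three terms would add up to at most $0.25/0.35<0.72$. The four channels thus supply at most 0.82 and cannot by themselves explain the reported gain.

The light fermions are Yukawa suppressed, so the natural source of the remainder is the $\gamma\gamma$ line, which Ref. [1] includes. We have not computed its contribution. Equation (6.2) predicts $B_{\gamma\gamma}U/U_{\gamma\gamma}\gtrsim0.18$, which one additional single-channel fit would test.

## 7 Conclusions

We have shown that the limit for a complete annihilation pattern is controlled by the single-channel limits in every particle physics model. The reason is an exact convexity property of the one-sided profile likelihood statistic, which holds at any event count and includes the $J$-factor uncertainty.

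For one target, linear reweighting never gives a weaker limit than the complete analysis. Under the OFF condition, reweighting in quadrature never gives a stronger one, provided that the threshold is raised when excesses are present. For expected limits, a dedicated analysis can change a verdict only when the predicted cross-section lies between these two values. The weights of Eq. (5.6) narrow the window further.

These statements concern the limit defined by the threshold $c$, and do not address its frequentist coverage. They assume independent backgrounds in each bin and no signal in the OFF regions. Correlated background systematics, and joint analyses with independent $J$-factors in which some targets show excesses, remain open. We suggest that future searches publish the significances $Z_f$ and the numbers $w\cdot s_f$ together with their single-channel limits.

## A Estimates under the OFF condition

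### A.1 Proof of Eq. (5.5)

Put $g(t)=F(ty)$ for $y\ne0$. By Lemma 1, $g''$ is positive and non-increasing.

Suppose first that $g'(0)\ge0$. Then $Z=0$ and $Q(ty)=g(t)$. The ratio

$$
\frac{g(t)}{t^2}=\frac{g'(0)}{t}+\int_0^1(1-v)\,g''(vt)\,{\rm d}v
$$

is non-increasing, so $Q(xy)\ge x^2Q(y)$.

Otherwise, $g$ has its minimum at some $\hat t>0$. Taylor's formula gives $g(t)-g(\hat t)=(t-\hat t)^2k(t)$, where

$$
k(t)=\int_0^1(1-v)\,g''\big(\hat t+v(t-\hat t)\big)\,{\rm d}v
$$

is non-increasing. Hence $Z=\hat t\sqrt{k(0)}$ and $\sqrt{Q(ty)}=\max(t-\hat t,0)\sqrt{k(t)}$. If $\hat t\ge1$, then $Q(y)=0$ and there is nothing to prove. If $\hat t<1$,

$$
\sqrt{Q(xy)}\ge(x-\hat t)\sqrt{k(1)}=x\sqrt{Q(y)}-(1-x)\,\hat t\sqrt{k(1)}\ge x\sqrt{Q(y)}-Z .\qquad∎
$$

### A.2 Proof of Proposition 3

Fix $\xi$, and put $y_f=e^{-\kappa\xi}U_fs_f$ and $y=\sum_f\lambda_fy_f$. The instrument response is a non-negative kernel. Minkowski's integral inequality therefore carries the hypothesis over to each bin: $\sum_f\lambda_fy_{f,i}^2\le(1+V)y_i^2$. In bins with $y_i>0$, write $y_{f,i}=y_i(1+\delta_{f,i})$. Then $\sum_f\lambda_f\delta_{f,i}=0$ and $\sum_f\lambda_f\delta_{f,i}^2\le V$.

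Let $d_i(u)=F_i(u)-F_i'(0)u$. Since $d_i''$ is non-increasing, we have for $\delta\ge-1$

$$
\begin{aligned}
d_i(u+u\delta)-d_i(u)-u\delta\,d_i'(u)&=u^2\delta^2\int_0^1(1-v)\,d_i''(u+uv\delta)\,{\rm d}v\\
&\le u^2\delta^2\int_0^1v\,d_i''(uv)\,{\rm d}v\\
&\le u^2\delta^2\int_0^1(1-v)\,d_i''(uv)\,{\rm d}v=\delta^2d_i(u).
\end{aligned}
$$

Averaging over channels and summing over bins gives

$$
\sum_f\lambda_fF(y_f)\le\nabla F(0)\cdot y+(1+V)\sum_id_i(y_i)\le(1+V)F(y)\le F\big((1+V)y\big).
$$

The second step uses $\nabla F(0)\cdot y\ge0$, which holds because there is no excess. The third uses convexity. Each $F(y_f)=Q(y_f)$ is at least $c-\xi^2$, and $\xi$ is arbitrary. Hence $T\big((1+V)U_{\rm harm}s\big)\ge c$. ∎

## B Optimality of the bounds

Locally uniform convergence of $F$ implies that of $Q$ and $T$, and hence convergence of the limits. Prescribed values of the $U_f$ can always be matched by rescaling the $s_f$.

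**The lower bound in Eqs. (5.2) and (5.4).** If all $s_f$ are proportional, the vectors $U_fs_f$ coincide and $U=U_{\rm harm}$.

**The interval (5.4).** Take $N+1$ bins with Asimov counts $n_i=\nu$ and $m_i=\alpha\nu$, where $\alpha\ge1$. By Eq. (4.1), $F_i\big(x\sqrt{\nu(1+1/\alpha)}\big)\to x^2$ as $\nu\to\infty$. In these units, the limit for any $s$ tends to a constant divided by the Euclidean norm of $s$. Choose $s_f\propto(\sqrt\theta\,e_0+\sqrt{1-\theta}\,e_f)/U_f$, where the $e_i$ are the unit vectors of the bins and $0\le\theta\le1$. Then

$$
U^{-2}\to\theta\,U_{\rm harm}^{-2}+(1-\theta)\,U_{\rm quad}^{-2}.
$$

Every value in the interval is therefore approached. The choice $\theta=0$ with $B_f\propto U_f^2$ also saturates the upper bound in Eq. (5.8).

**The upper bound in Eq. (5.2).** Let channel 1 have the largest $U_f/B_f$. Place it alone in one bin, with counts $(\nu n,\nu m)$ and $n>m/\alpha$, and let its signal be proportional to $\nu$. Its likelihood curve is $\nu$ times a fixed curve with a minimum at some $\hat\sigma>0$. As $\nu\to\infty$, we have $U_1\to e^{\kappa\sqrt c}\hat\sigma$, while the best fit for the mixture tends to $\hat\sigma/B_1$. Taking $\xi=\sqrt c$ in Eq. (3.3) shows that any limit is at least $e^{\kappa\sqrt c}$ times the best fit. Hence $U\to U_1/B_1$.

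**Theorem 2(b).** Make $N$ copies of the data set and let channel $f$ populate only copy $f$. The single-channel curves are unchanged, and Eq. (4.2) becomes an equality.

**The threshold in Eq. (5.3).** At fixed $J$ and large counts, take $N$ channels in separate bins, with unit norm, $B_f=1/N$ and $Z_f=\bar Z/\sqrt N$. Then $U=\sqrt N(\sqrt c+\bar Z)$, whereas the quadrature rule at threshold $c'$ gives $\sqrt{Nc'}+\bar Z$. A rule valid for all $N$ thus needs $\sqrt{c'}\ge\sqrt c+\bar Z$. Our $c_Z$ attains this to first order in $\bar Z$. We do not claim that it is optimal beyond that order.

**The constant in Eq. (5.9).** Take $K$ targets of width $\kappa$ and $K$ channels with $B_f=1/K$. Let channel $k$ be visible only in target $k$, in one bin with Asimov counts tending to zero. By Eq. (4.1), $F_i(y)\to2y$ in that bin. With the normalisation $2s_{f,i}=1$, we find $U_f=U_{\rm harm}=\chi(c)$. The mixture satisfies $K\psi(U/K)=c$, so that $U=K\chi(c/K)$. This tends to $c=U_{\rm harm}/\Gamma$ as $K\to\infty$.
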